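\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,array}
\usepackage{titlesec}
\titlelabel{\thetitle. }
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\range}[2]{\llbracket #1:#2\rrbracket}
\newcommand{\Su}{\mathcal{S}_u}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\FFT}{\textsf{FFT}}
\newcommand{\Sums}{\textnormal{\textsc{Sums}}}

\title{\Large A Simpler Pseudopolynomial Time Algorithm for Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Given a multiset of positive integers with $n'$ distinct values and total sum $\sigma$, Koiliaris and Xu showed how to list its subset sums up to $u$ deterministically in $\Ot(\min\{\sqrt{n'}\,u,\,u^{4/3},\,\sigma\})$ time. We obtain all three bounds from one recursion with no parameter to tune. It splits the numbers by their lowest bit, then by the next bit, and so on, and merges the results with one \FFT{} per split. The analysis consists of summing geometric series, and it saves a factor of $\log u$ in the first two bounds.
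\end{abstract}

\section{Introduction}

Given a multiset $S$ of $n$ positive integers and a bound $u$, the \emph{all subset sums problem} asks for every integer up to $u$ that is the sum of some of the elements of $S$. Solving it decides the subset sum problem for every target $t\le u$. Bellman's dynamic program takes $O(nu)$ time \cite{Bellman}. The main theorem of Koiliaris and Xu \cite[Theorem 2.17 of the arXiv version]{KX17} gives a deterministic algorithm with running time
\begin{equation}\label{eq:KX}
O\Bigl(\min\Bigl\{\sqrt{n'}\,u\log^{5/2}u,\;\; u^{4/3}\log^2u,\;\; \sigma\log\sigma\log(n'\log u)\Bigr\}\Bigr),
\end{equation}
where $n'$ counts the distinct values in $S$ and $\sigma$ is the total sum. Their proof cuts the range of values into geometrically growing intervals and runs one recursion on the small numbers and another, which tracks cardinalities, on the large ones. The threshold between small and large is tuned separately for each of the first two bounds.

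The same authors later gave a simpler proof of the first bound \cite{KX18}. It groups the numbers by their residue modulo $\lfloor\sqrt{n\log n}\rfloor$, runs a cardinality-tracking recursion inside each class, and then merges the classes one at a time. That paper does not treat the other two bounds.

Faster algorithms are now known; see Table~\ref{tab:results}. The journal version of \cite{KX17} lowers the exponent $4/3$ to $5/4$ \cite{KX19}. Bringmann \cite{Bringmann} and Jin and Wu \cite{JW} achieve $\Ot(n+u)$ time with randomization, where $\Ot$ suppresses polylogarithmic factors. Chan \cite{Chan} achieves it deterministically, by combining the interval recursion of \cite{KX17} with witness finding for convolutions and low-discrepancy colorings. For a single target, the time can even be made almost linear in $n+\max S$ \cite{CMZ,JM}.\footnote{Jin and Mao \cite[Section 1.3]{JM} also cite recent simplifications by Vaughn when discussing the knapsack problem. We have not seen that work and make no comparison with it.}

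\begin{table}[t]
\centering\small
\def\arraystretch{1.45}
\begin{tabular}{l l >{\raggedright\arraybackslash}m{3.9cm}}
\hline
\textbf{Result} & \textbf{Time} & \textbf{Comments}\\
\hline\hline
Bellman \cite{Bellman} & $O(nu)$ & dynamic programming\\
\hline
Koiliaris, Xu \cite{KX17} & $O(\min\{\sqrt n\,u\log u,\,u^{4/3}\log u,\,\sigma\log n\}\log u)$ & two recursions, tuned threshold\\
\hline
Koiliaris, Xu \cite{KX18} & $O(\sqrt{n\log n}\;u\log u)$ & two phases, tuned modulus\\
\hline
Koiliaris, Xu \cite{KX19} & $\Ot(\min\{\sqrt n\,u,\,u^{5/4},\,\sigma\})$ & journal version of \cite{KX17}\\
\hline
Chan \cite{Chan} & $\Ot(u)$ & witnesses, discrepancy\\
\hline
\textbf{this paper} & $O(\min\{\sqrt n\,u,\,u^{4/3},\,\sigma\log n\}\log u)$ & one recursion\\
\hline
\end{tabular}
\caption{\small Deterministic algorithms for all subset sums up to $u$, for a \emph{set} of $n$ integers between $1$ and $u$ with total sum $\sigma\ge u$.}
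\label{tab:results}
\end{table}

\subsection{Our contributions.}

We give a short proof of the whole of \eqref{eq:KX}, with the first two terms smaller by a factor of $\log u$ (Theorem~\ref{thm:main}). The aim is simplicity, and we do not match the running times of \cite{KX19,Chan}. A single four-line recursion attains the three bounds simultaneously. It has no threshold and no separate phases, and its calls return plain sets of sums, without cardinalities. The only result we use without proof is fast polynomial multiplication.

\subsection{Sketch of techniques.}

After $i$ splits by low-order bits, the numbers in a subproblem share a residue $a$ modulo $b=2^i$. A sum of $j$ of them has the form $ja+qb$. The sums up to $u$ therefore lie on a grid whose columns are indexed by $q\le u/b$ and whose rows are indexed by $j$. One \FFT{} adds two subsets of this grid, in time nearly linear in its area.

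Few rows are ever needed. Near the root $b$ is small, and $j$ matters only modulo $b$. Far from the root the subproblems are small and their numbers are widely spaced, so $j$ itself is small. Each of the three bounds comes from choosing the depth at which the \emph{analysis} switches between these two estimates.

\paragraph{Relation to earlier work.}
The closest work is \cite{KX18}, from which we take the use of residue classes and the representation $ja+qb$. Divide-and-conquer with \FFT{} for subset sums appears in \cite{Eppstein,Serang,KX17}, and its two-dimensional form in \cite{KX17}. The flattening of the grid in Lemma~\ref{lem:add} is Kronecker substitution. The reduction from multisets to sets goes back to Lawler \cite{Lawler} and is used in the same way in \cite{KX17}. What we add is the recursion on the modulus and the bound on the number of rows in Lemma~\ref{lem:grid}, which together let one merging routine serve at every depth.

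\paragraph{Paper organization.}
Section~\ref{sec:alg} contains the complete proof. Section~\ref{sec:recover} explains how to output a subset with a given sum.

\section{The algorithm for integers}\label{sec:alg}

\subsection{Notations.}

We write $\range{x}{y}=\{x,x+1,\dots,y\}$ and $A\oplus B=\{y+z \mid y\in A,\ z\in B\}$. For a multiset $X$ of positive integers, $\Sigma_X$ is its total sum and $\Su(X)$ is the set of its subset sums that are at most $u$, including $0$. In running times, $\log x$ stands for $\max\{1,\log_2x\}$.

We count arithmetic operations at unit cost, as in \cite{KX17}. Sets are stored as sorted lists. A multiset is given by its distinct values and their multiplicities; if the copies are listed one by one, the time to read them must be added.

The \FFT{} multiplies two polynomials of degree at most $d$ with $0/1$ coefficients in $O(d\log d)$ time \cite[Chapter 30]{CLRS}. For $A,B\subseteq\range0d$, the exponents that occur in $(\sum_{y\in A}x^y)(\sum_{z\in B}x^z)$ form $A\oplus B$, so this set can be computed in $O(d\log d)$ time.

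\begin{observation}\label{obs:split}
If $X$ is partitioned into $X_0$ and $X_1$, then $\Su(X)=(\Su(X_0)\oplus\Su(X_1))\cap\range0u$.
\end{observation}

\subsection{From multisets to sets.}

\begin{lemma}\label{lem:sets}
Given a multiset $S$ with $n'$ distinct values in $\range1u$, one can find in $O(u)$ time two sets $P,Q\subseteq\range1u$, each of size at most $n'(1+\log u)$ and sum at most $\Sigma_S$, such that
\[ \Su(S)=(\Su(P)\oplus\Su(Q))\cap\range0u . \]
\end{lemma}

\begin{proof}
The multisets $\{s,s,s\}$ and $\{s,2s\}$ have the same subset sums. By Observation~\ref{obs:split}, exchanging the first for the second inside $S$ preserves $\Su(S)$. So does deleting an element larger than $u$.

Store the multiplicities in an array and scan $s=1,\dots,u$. If $s$ currently has $m\ge3$ copies, perform $\lfloor(m-1)/2\rfloor$ exchanges in one step, deleting the new copies of $2s$ if $2s>u$. After the scan, no value occurs more than twice and the total sum has not grown. Every remaining value is an original value times a power of two, so there are at most $n'(1+\log u)$ of them. Let $P$ hold the values that occur, and $Q$ the values that occur twice.
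\end{proof}

\subsection{Subset sums and grids.}

For integers $a,b\ge0$ and $h,w\ge1$, define the \emph{grid}
\[ G(a,b;h,w)=\{\,ja+qb \mid j\in\range0h,\ q\in\range0w\,\}. \]
Different pairs $(j,q)$ are allowed to give the same number.

\begin{lemma}\label{lem:add}
Given $a,b,h,w$ and sets $A,B\subseteq G(a,b;h,w)$, one can compute $A\oplus B$ in $O(hw\log(hw))$ time.
\end{lemma}

\begin{proof}
Let $H=2h+1$. For $0\le j<H$ and $q\ge0$, put $\val(j+qH)=ja+qb$. Call $j+qH$ a \emph{code} if $j\le h$ and $q\le w$. Every element of the grid is the value of some code. Moreover, $\val(c+c')=\val(c)+\val(c')$ for any two codes, because adding them produces no carry out of the lowest digit in base $H$.

Go through the $O(hw)$ codes and, by binary search, collect the set $A'$ of those whose value is in $A$ and the set $B'$ of those whose value is in $B$. Then $A\oplus B=\val(A'\oplus B')$. Every code is an integer of magnitude $O(hw)$, so one \FFT{} gives $A'\oplus B'$ within the stated time. Finally, apply $\val$, sort, and remove duplicates.
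\end{proof}

\begin{lemma}\label{lem:grid}
Let $X\subseteq\range1u$ be a set of at least two numbers, all congruent to $a$ modulo $b$, where $0\le a<b$. Then $\Su(X)\subseteq G(a,b;h,w)$ for the positive integers
\[
h=\min\Bigl\{b,\ |X|,\ \bigl\lfloor3\sqrt{u/b}\bigr\rfloor\Bigr\}
\qquad\text{and}\qquad
w=\Bigl\lfloor \frac{\min\{u,\Sigma_X\}}{b}\Bigr\rfloor .
\]
\end{lemma}

\begin{proof}
Two elements of $X$ differ by at least $b$. Hence $b\le\max X\le\min\{u,\Sigma_X\}$, and $h,w\ge1$.

Let $y\le u$ be the sum of $j\le|X|$ distinct elements $a+q_1b,\dots,a+q_jb$ of $X$. Then $y=ja+qb$ with $q=q_1+\dots+q_j$. The $q_i$ are distinct and nonnegative, so $j(j-1)/2\le q\le u/b$. This gives $j\le1+\sqrt{2u/b}\le3\sqrt{u/b}$.

As long as $j\ge b$, replace $(j,q)$ by $(j-b,\,q+a)$. This preserves $y=ja+qb$ and only decreases $j$, so we end with $0\le j\le h$. Finally, $0\le qb\le y\le\min\{u,\Sigma_X\}$ gives $0\le q\le w$.
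\end{proof}

\subsection{The input is a set.}

The following procedure takes a set $X\subseteq\range1u$ whose elements share a residue $a$ modulo $b$, and returns $\Su(X)$. The initial call is $\Sums(S,1)$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$\Sums(X,b)$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $|X|\le1$, return $\{0\}\cup X$.
\item Split $X$ into $X_0=\{x\in X\mid x\equiv a \pmod{2b}\}$ and $X_1=X\setminus X_0$.
\item Let $A=\Sums(X_0,2b)$ and $B=\Sums(X_1,2b)$.
\item Return $(A\oplus B)\cap\range0u$, computed by Lemma~\ref{lem:add} on the grid of Lemma~\ref{lem:grid}.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:sets}
Let $S\subseteq\range1u$ be a set of $n$ elements with total sum $\sigma$. One can compute $\Su(S)$ deterministically in
$O\bigl(\min\{\sqrt n\,u\log u,\ u^{4/3}\log u,\ \sigma\log\sigma\log n\}\bigr)$ time.
\end{theorem}

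\begin{proof}
No subset sum exceeds $\sigma$, so we may assume $u\le\sigma$. The elements of $X_1$ are all congruent to $a+b$ modulo $2b$, so both recursive calls are valid. The recursion stops once $b>u$, if not earlier. By induction, $A=\Su(X_0)$ and $B=\Su(X_1)$. Both are subsets of $\Su(X)$ and therefore of the grid, so step~4 is valid, and it returns $\Su(X)$ by Observation~\ref{obs:split}.

Charge each call with $|X|\le1$ to its parent. Any other call has a grid with parameters $h_X$ and $w_X$, where $h_Xw_X\le b\cdot(u/b)=u$. The set $X$ itself lies in this grid, so $|X|=O(h_Xw_X)$. Apart from its recursive calls, the call thus takes $O(h_Xw_X\log u)$ time.

For a power of two $b$, let $W_b$ be the sum of $h_Xw_X$ over the calls with modulus $b$ and $|X|\ge2$. The total time is $O(\log u)\cdot\sum_bW_b$. There are at most $b$ calls with modulus $b$, and their sets are disjoint. Lemma~\ref{lem:grid} therefore gives four estimates:
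\begin{align*}
W_b&\le b\cdot b\cdot\frac ub=ub,
&W_b&\le\sum_X|X|\cdot\frac ub\le\frac{un}b,\\
W_b&\le\sum_Xb\cdot\frac{\Sigma_X}b\le\sigma,
&W_b&\le b\cdot3\sqrt{\frac ub}\cdot\frac ub=\frac{3u^{3/2}}{\sqrt b}.
\end{align*}
Use an estimate on the left for small $b$ and one on the right for large $b$. Since $b$ ranges over powers of two, $\sum_bW_b$ is at most each of
\begin{align*}
\sum_{b\le\sqrt n}ub+\sum_{b>\sqrt n}\frac{un}b&=O(\sqrt n\,u),\\
\sum_{b\le u^{1/3}}ub+\sum_{b>u^{1/3}}\frac{3u^{3/2}}{\sqrt b}&=O(u^{4/3}),\\
\sum_{b\le n}\sigma+\sum_{b>n}\frac{un}b&=O(\sigma\log n+u).
\end{align*}
Multiplying by $\log u$ and using $u\le\sigma$ in the last line gives the three bounds.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $S$ be a multiset with $n'$ distinct values in $\range1u$ and total sum $\sigma$. One can compute $\Su(S)$ deterministically in time
\[
O\Bigl(\min\Bigl\{\sqrt{n'}\,u\log^{3/2}u,\;\; u^{4/3}\log u,\;\; \sigma\log\sigma\log(n'\log u)\Bigr\}\Bigr).
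\]
\end{theorem}

\begin{proof}
Again assume $u\le\sigma$. Apply Theorem~\ref{thm:sets} to the sets $P$ and $Q$ of Lemma~\ref{lem:sets}, which have $O(n'\log u)$ elements and sum at most $\sigma$. Merge the two results with one \FFT. The reduction and the merge take $O(u\log u)$ time, which is within each of the three bounds.
\end{proof}

\section{Recovering the solution}\label{sec:recover}

For any one target $t\in\Su(S)$, a subset with sum $t$ can be found within the same time bound. Keep the lists $A$ and $B$ of every call. To realize $t$ at a call, scan $A$ for an element $y$ with $t-y\in B$, using binary search in $B$. Then realize $y$ in $X_0$ and $t-y$ in $X_1$. Each call is visited once and costs $O(h_Xw_X\log u)$, as before.

For a multiset, first split $t$ between $P$ and $Q$ in the same way, and then undo the scan of Lemma~\ref{lem:sets} in reverse order. If step $s$ created $e$ copies of $2s$ and the current solution uses $c$ copies of $2s$, replace $\min\{c,e\}$ of them by two copies of $s$ each. The result has the same sum and is contained in the multiset as it was before step $s$. This takes $O(u)$ time in total.

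\end{document}
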